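\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Can}{\mathbf{C}}
\newcommand{\roth}{P_\infty(\N)}
\newcommand{\Tau}{\mathrm{T}}
\newcommand{\Split}{\mathsf{Split}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\BL}{\B_\Lambda}
\newcommand{\BO}{\B_\Omega}
\newcommand{\BT}{\B_\Tau}
\newcommand{\BG}{\B_\Gamma}
\newcommand{\CL}{C_\Lambda}
\newcommand{\CO}{C_\Omega}
\newcommand{\CT}{C_\Tau}
\newcommand{\CG}{C_\Gamma}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\as}{\subseteq^*}
\newcommand{\sbst}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ran}{\operatorname{ran}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

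\title{Splittability in unions and finite powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A space has Scheepers' property $\Split(\Omega,\Omega)$ if each of its open
$\omega$-covers is the union of two disjoint $\omega$-covers. Tsaban asked whether
this property passes to finite powers, and conjectured that two related properties
of $\tau$-covers do not provably pass to products. We prove in ZFC that for each $n\ge1$
and each nonempty zero-dimensional set of reals $Z$, there is a set of reals $X$ such that
$X^n$ has all of these properties, even for countable Borel covers, while $Z$ is homeomorphic to a
retract of $X^{n+1}$. This answers the question negatively and proves the conjecture.

We also prove in ZFC that $\Split(\Omega,\Omega)$ is not additive, and that the Reznichenko
property of function spaces over sets of reals is not productive. The property
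$\Split(\Tau,\Tau)$ passes to squares exactly when there are no simple $P$-points.
\end{abstract}

\keywords{$\omega$-cover, $\tau$-cover, splitting, ultrafilter, $P$-point, Bernstein set, unions, powers, products}
\subjclass{03E05, 54D20, 54D80}

\maketitle

\section{Introduction and basic facts}

A \emph{set of reals} is a space homeomorphic to a subspace of the real line. Our
examples embed in the Cantor space, so their finite powers are sets of reals too.
We never allow a cover of $X$ to have $X$ as a member. A cover $\cU$ of $X$ is:
\begin{enumerate}
\item \emph{large} if every point lies in infinitely many of its members;
\item an \emph{$\omega$-cover} if every finite subset of $X$ lies in one of its members;
\item a \emph{$\tau$-cover} if it is large and any two of the sets $\{U\in\cU: x\in U\}$,
$x\in X$, are comparable under inclusion modulo finite sets;
\item a \emph{$\gamma$-cover} if it is infinite and every point lies outside only finitely
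many of its members.
\end{enumerate}
We write $\Lambda,\Omega,\Tau,\Gamma$ for the collections of open covers of these four kinds,
$\BL,\BO,\BT,\BG$ for the countable Borel ones, and $\CL,\CO,\CT,\CG$ for the clopen ones.
For collections $\fU,\fV$ of covers, we consider two properties.
\begin{itemize}
\item[] $\Split(\fU,\fV)$: Each member of $\fU$ contains two disjoint members of $\fV$.
\item[] $\binom{\fU}{\fV}$: Each member of $\fU$ contains a member of $\fV$.
\end{itemize}
The first is due to Scheepers \cite{coc1}. It was studied by Just, Miller, Scheepers and
Szeptycki \cite{coc2}, by Just and Tanner \cite{JT}, and systematically by Tsaban \cite{split}.
The instances that concern us most are related as follows:
$$\Split(\Omega,\Omega)\longrightarrow\Split(\Omega,\Lambda)\longrightarrow\Split(\Tau,\Tau)
\longleftarrow\binom{\Tau}{\Gamma}=\Split(\Tau,\Gamma).$$
The same implications hold for Borel and for clopen covers. The Borel version of each
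property implies the open version, and the open version implies the clopen one.

The standard sufficient conditions for $\Split(\Omega,\Omega)$ all pass to finite powers.
They include being analytic \cite{JT}, having cardinality less than the ultrafilter number
$\mathfrak{u}$ \cite{coc2}, and having the Rothberger or the Hurewicz property in all finite powers
\cite{coc1,coc7}. Tsaban asked whether $\Split(\Omega,\Omega)$ itself passes to finite powers,
and asked the same about $\Split(\Tau,\Tau)$ and $\Split(\Omega,\Tau)$
\cite[Problem 8.8]{split}. He regarded $\Split(\Omega,\Omega)$ as the most likely of the three
to do so. The problem also appears in the survey \cite{milestone}. He further conjectured that
neither $\Split(\Tau,\Tau)$ nor $\binom{\Tau}{\Gamma}$ is provably closed under finite products
\cite[Conjecture 8.7]{split}.

The closest earlier results need hypotheses beyond ZFC. Assuming the Continuum Hypothesis, or
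suitable equalities between cardinal characteristics, Tsaban used Luzin sets to show that
$\Split(\Omega,\Omega)$ is closed neither under unions nor under products of two different sets,
and that $\Split(\Omega,\Lambda)$ is not closed under squares \cite[Theorems 6.2 and 8.3]{split}.
For related properties such hypotheses cannot be removed \cite{add}. For example, Zdomskyy proved that
$\Split(\Lambda,\Lambda)$ is additive if $\mathfrak{u}<\mathfrak{g}$ \cite{Zd}.

We work in ZFC. Our main result, Theorem \ref{main}, says that $X^n$ can satisfy both
$\Split(\BO,\BO)$ and $\binom{\BT}{\BG}$ while $X^{n+1}$ retracts onto a copy of any
prescribed nonempty subset of the Cantor space. This proves the conjecture and solves the
problem for $\Split(\Omega,\Omega)$ and $\Split(\Tau,\Tau)$. For $\Split(\Omega,\Tau)$ we obtain
only a reduction: it passes to squares if, and only if, it coincides with the Gerlits--Nagy
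$\gamma$-property $\binom{\Omega}{\Gamma}$. Theorem \ref{unions} shows that
$\Split(\Omega,\Omega)$ is not additive.

Our starting point is Przymusi\'nski's generalization of Bernstein sets \cite{Prz1}.
Placing a bad closed set on the diagonal of a product of Bernstein-type sets is a familiar
device from the study of normality and the Lindel\"of property in products \cite{Michael,Prz2}.
For an additive property, this device also gives a counterexample for powers, by taking the
disjoint union of the factors. Since $\Split(\Omega,\Omega)$ is not additive, another argument is
needed. We choose the union so that an unsplittable cover would give a nontrivial
convergent sequence of ultrafilters.

\subsection*{Combinatorial characterizations}
Let $\Can=\{0,1\}^\N$ be the Cantor space, which we identify with $P(\N)$, and let $\fc=|\Can|$.
The infinite subsets of $\N$ form the subspace $\roth$. The notation $a\as b$ means that $a\sm b$ is finite.
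All ultrafilters are nonprincipal ultrafilters on $\N$.

A family $Y\sbst P(\N)$ is \emph{centered} if all finite intersections of its members are
infinite. It is a \emph{chain} if its members are infinite and pairwise $\as$-comparable.
A \emph{pseudo-intersection} of $Y$ is an infinite set $a$ with $a\as y$ for all $y\in Y$.
A subfamily $Y$ of an ultrafilter $U$ is a \emph{base} for $U$ if for each $a\in U$ there is
$y\in Y$ with $y\as a$. It is a \emph{subbase} for $U$ if its finite intersections form a base.
An ultrafilter is a \emph{simple $P$-point} if some chain is a base for it.

The following facts, several of which go back to \cite{coc2,Rec,tau,tautau}, are collected in
\cite[Section 3]{split}.

\begin{lem}\label{chars}
Let $X$ be a set of reals. Below, an image means a continuous image of $X$ in $\roth$.
\begin{enumerate}
\item $\Split(\CO,\CO)$ holds exactly when no image is a subbase for an ultrafilter.
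\item $\Split(\CO,\CL)$ holds exactly when no image is a base for an ultrafilter.
\item $\Split(\CT,\CT)$ holds exactly when no image is both a chain and a base for an ultrafilter.
\item $\binom{\CT}{\CG}$ holds exactly when each image which is a chain has a pseudo-intersection.
\item $\binom{\CO}{\CG}$ holds exactly when each centered image has a pseudo-intersection.
\item $\binom{\CO}{\CT}$ holds exactly when for each centered image $Y$ there is $a\sbst\N$
such that $\{y\cap a:y\in Y\}$ is a chain.
\end{enumerate}
The Borel versions are characterized in the same way by Borel images.
\end{lem}

\subsection*{Analytic families}
We use two known properties of analytic subsets of $\roth$.

\begin{lem}\label{analytic}
Let $Y\sbst\roth$ be analytic.
\begin{enumerate}
\item If $Y$ is centered, then $\N$ has a partition into finite intervals such that each finite
intersection of members of $Y$ meets all but finitely many of the intervals. In particular,
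no subfamily of $Y$ is a subbase for an ultrafilter.
\item If $Y$ is a chain, then it has a pseudo-intersection.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The filter generated by $Y$ and the cofinite sets is proper and analytic, so it has the
Baire property. By Talagrand's theorem \cite{Tal} (see \cite[Section 4.1]{BJ}), for each proper
filter with the Baire property that contains the cofinite sets, there is a partition of $\N$ into finite intervals such that each member of the
filter meets almost all of them. Neither the union of the even-numbered intervals nor its
complement belongs to such a filter.

(2) Analytic sets satisfy $\binom{\BT}{\BG}$ \cite{tautau} (see also \cite[Proposition 4.1]{split}).
Apply Lemma \ref{chars}(4) to the identity map.
\end{proof}

\subsection*{Sequences of ultrafilters}
The next lemma is the classical fact that $\beta\N$ has no nontrivial convergent sequences.

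\begin{lem}\label{noconv}
If $U,U_0,U_1,\dots$ are ultrafilters and $U_k\neq U$ for all $k$, then some $a\in U$
lies outside $U_k$ for infinitely many $k$.
\end{lem}
\begin{proof}
Suppose not, and put $a_0=\N$. Given $a_j\in U$, choose $k_j$, larger than the earlier indices,
with $a_j\in U_{k_j}$. As $U_{k_j}\ne U$, there is $a_{j+1}\sbst a_j$ in $U\sm U_{k_j}$.
The sets $a_j\sm a_{j+1}\in U_{k_j}$ are pairwise disjoint. Hence
$b=\bigcup_j(a_{2j}\sm a_{2j+1})$ belongs to $U_{k_j}$ exactly when $j$ is even.
One of $b$ and $\N\sm b$ is in $U$, a contradiction.
\end{proof}

\part{Constructions}

\section{Borel families of finite sets}

Let $E$ be a Polish space. For $s\in E^k$, let $\ran s$ be the set of coordinates of $s$.
A family $\cK$ of finite subsets of $E$ is \emph{Borel} if $\{s\in E^k:\ran s\in\cK\}$ is Borel
for each $k\ge1$. There are at most $\fc$ such families. A set $X\sbst E$ \emph{omits} $\cK$ if
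no member of $\cK$ is a subset of $X$.

Here is the main example. Let $X\sbst E$, and let $f:X^m\to P(\N)$ be Borel. Each set
$\{t:j\in f(t)\}$ is the trace on $X^m$ of a Borel subset of $E^m$. Thus $f$ extends to a Borel
function on $E^m$, which we also denote by $f$. The family
$$\cK_f=\Big\{K\sbst E : K\text{ is finite and }\bigcap_{t\in K^m}f(t)\text{ is finite}\Big\}$$
is Borel, and for each $Y\sbst E$,
\begin{equation}\label{centered}
Y\text{ omits }\cK_f\quad\Longleftrightarrow\quad f[Y^m]\text{ is centered}.
\end{equation}

\begin{prop}\label{dichotomy}
Let $\cK$ be a Borel family of finite subsets of $E$, and let $X\sbst E$ be an arbitrary set
omitting $\cK$. Then at least one of the following holds.
\begin{enumerate}
\item Some co-countable set $Y$ with $X\sbst Y\sbst E$ omits $\cK$.
\item There are a finite set $F\sbst X$ and $\fc$ many pairwise disjoint finite sets $S\sbst E$
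such that $F\cup S\in\cK$.
\end{enumerate}
\end{prop}
\begin{proof}
We need a form of Przymusi\'nski's theorem on $n$-cardinality \cite{Prz1}, and include its proof.

\begin{lem}\label{prz}
Let $k\ge1$, and let $A\sbst E^k$ be Borel. Either some countable set meets $\ran s$ for all $s\in A$, or $A$ has
$\fc$ many members with pairwise disjoint ranges.
\end{lem}
\begin{proof}
Assume that the first alternative fails, and fix a continuous surjection $\varphi:\N^\N\to A$.
Call $V\sbst\N^\N$ \emph{small} if some countable set meets $\ran\varphi(u)$ for all $u\in V$.
The small sets form a proper $\sigma$-ideal. The union of all small open sets is small, so its
complement $P$ is a nonempty closed set. No nonempty relatively open subset of $P$ is small.

Let $V$ be a nonempty relatively open subset of $P$, and take $u\in V$. As $V$ is not small, there is $v\in V$ with
$\ran\varphi(u)\cap\ran\varphi(v)=\emptyset$. This is an open condition on $(u,v)$.
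We can therefore choose nonempty relatively clopen sets $V_\sigma\sbst P$, indexed by the finite
binary sequences, such that $V_\sigma$ has diameter at most $2^{-|\sigma|}$ in the usual complete metric,
$V_{\sigma0}\cup V_{\sigma1}\sbst V_\sigma$, and $\ran\varphi(u)\cap\ran\varphi(v)=\emptyset$
whenever $u\in V_{\sigma0}$ and $v\in V_{\sigma1}$. Each infinite binary sequence determines a
point of $P$, and the images of these points have pairwise disjoint ranges.
\end{proof}

For a finite set $F\sbst X$ and $k\ge1$, the set
$$A_{F,k}=\{s\in E^k:F\cup\ran s\in\cK\}$$
is Borel. Assume that (2) fails. By the lemma, some countable set $D_{F,k}\sbst E$ meets the range of each
member of $A_{F,k}$. Closing off in countably many steps, we find a countable set $D\sbst E$ such that
$D_{F,k}\sbst D$ for all finite $F\sbst X\cap D$ and all $k$.

Put $Y=X\cup(E\sm D)$, and suppose that some $K\in\cK$ is a subset of $Y$. Then $F=K\cap D$ is a subset
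of $X\cap D$. As $X$ omits $\cK$, the set $K\sm D$ is nonempty. An enumeration of $K\sm D$ is then a
member of some $A_{F,k}$ whose range misses $D_{F,k}$. This contradiction proves (1).
\end{proof}

\section{Special elements}

Call a subset $X$ of a Polish space $E$ \emph{saturated in $E$} if it contains a member of
each Borel family of finite subsets of $E$ that has $\fc$ many pairwise disjoint members.
Sets of this kind were constructed in \cite{Prz1}. Note that \emph{every superset of a saturated
set is saturated}.

Call an $\omega$-cover of a space \emph{groupable} if it has pairwise disjoint finite
subfamilies $\cU_0,\cU_1,\dots$ such that each finite subset of the space lies in a member of $\cU_k$
for all but finitely many $k$. The even and the odd indices then give two disjoint $\omega$-covers.

\begin{thm}\label{saturated}
Let $X$ be saturated in a zero-dimensional Polish space $E$, and let $m\ge1$. Then every countable Borel
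$\omega$-cover of $X^m$ is groupable, and $X^m$ satisfies $\Split(\BO,\BO)$ and $\binom{\BT}{\BG}$.
\end{thm}
\begin{proof}
If $X$ omits a Borel family $\cK$, then alternative (1) of Proposition \ref{dichotomy} holds.
Indeed, under alternative (2), $X$ would contain a member $S$ of the Borel family
$\{S:F\cup S\in\cK\}$, and hence the member $F\cup S$ of $\cK$.

Let $\{O_j:j\in\N\}$ be a Borel $\omega$-cover of $X^m$, enumerated without repetitions, and put
$f(t)=\{j:t\in O_j\}$. Extend $f$ to a Borel function on $E^m$. By \eqref{centered}, $X$ omits $\cK_f$,
and thus so does some co-countable set $Y\supseteq X$. The family $f[Y^m]$ is analytic and centered.
The intervals given by Lemma \ref{analytic}(1) show that the cover is groupable, and hence splittable.

Next, let $f:E^m\to P(\N)$ be Borel, and assume that $f[X^m]$ is a chain. Then $X$ omits the Borel family of all finite
$K\sbst E$ for which $f[K^m]$ is not a chain. So does some co-countable set $Y\supseteq X$.
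Thus $f[Y^m]$ is an analytic chain containing $f[X^m]$. By Lemma \ref{analytic}(2), it has a pseudo-intersection.
\end{proof}

All of our examples have the following form. Fix $n\ge1$, and put
$$I=\{0,\dots,n\},\qquad E=\Can\times I.$$
Let $\pi:E\to\Can$ be the projection. For a set $Z\sbst\Can$ and a coloring $\chi:\Can\to I$, let
$$X(Z,\chi)=\{(x,i)\in E : x\in Z\text{ or }i\neq\chi(x)\}.$$
In words, we keep the whole fiber over each point of $Z$, and delete one point from every other fiber.

Say that $\chi$ is \emph{generic for $Z$} if, whenever $X(Z,\chi)$ omits a Borel family $\cK$ of finite subsets of $E$,
there is a set $T\sbst\Can$ with $|T|<\fc$ such that $X(Z,\psi)$ omits $\cK$ for every coloring
$\psi:\Can\to I$ that agrees with $\chi$ on $T$.

\begin{lem}\label{generic}
For each $Z\sbst\Can$, there is a coloring which is generic for $Z$.
\end{lem}
\begin{proof}
List the Borel families of finite subsets of $E$ as $\{\cK_\alpha:\alpha<\fc\}$. We define an
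increasing sequence of partial functions $\chi_\alpha$ from $\Can$ to $I$. Start with the empty function,
and take unions at limit stages. At stage $\alpha$ there are two cases.

If, for some total coloring $\psi\supseteq\chi_\alpha$, the set $X(Z,\psi)$ contains a member $K$ of
$\cK_\alpha$, choose such $\psi$ and $K$, and put $\chi_{\alpha+1}=\chi_\alpha\cup(\psi\restriction\pi[K])$.
Otherwise, put $\chi_{\alpha+1}=\chi_\alpha$.

Each step adds finitely many points, so the domain of $\chi_\alpha$ has cardinality at most
$|\alpha|+\aleph_0<\fc$. Let $\chi$ be a total coloring extending all $\chi_\alpha$.
If the first case occurred at stage $\alpha$, then $K\sbst X(Z,\chi)$. Thus, if $X(Z,\chi)$ omits
$\cK_\alpha$, the second case occurred, and the domain of $\chi_\alpha$ serves as $T$.
\end{proof}

\begin{lem}\label{pieces}
Assume that $\chi$ is generic for $Z$, and let $J$ be a nonempty proper subset of $I$. Then
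$X(Z,\chi)\cap(\Can\times J)$ is saturated in $\Can\times J$.
\end{lem}
\begin{proof}
Suppose that this set omits a Borel family $\cK$ of finite subsets of $\Can\times J$ with $\fc$ many pairwise
disjoint members. Then $X(Z,\chi)$ omits $\cK$. Take $T$ as in the definition of genericity.
As $|T\times I|<\fc$, some $K\in\cK$ is disjoint from $T\times I$. Fix $j\in I\sm J$, and let $\psi$ equal
$j$ on $\pi[K]$ and $\chi$ elsewhere. Then $\psi$ agrees with $\chi$ on $T$, but $K\sbst X(Z,\psi)$, a contradiction.
\end{proof}

\part{Preservation of properties}

\section{Unions}

\begin{thm}\label{unions}
For each $n\ge1$ there is a zero-dimensional set of reals $X$, partitioned into clopen sets
$X_0,\dots,X_n$, such that:
\begin{enumerate}
\item if $Y$ is the union of at most $n$ of the sets $X_i$, then each finite power of $Y$ satisfies
$\Split(\BO,\BO)$, and indeed all of its countable Borel $\omega$-covers are groupable;
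\item $X,X^2,\dots,X^n$ satisfy $\Split(\BO,\BL)$; and
\item $X$ does not satisfy $\Split(\CO,\CO)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\chi:\Can\to I$ be generic for the empty set. There are countably many continuous functions from
$\Can$ to $I$. List them as $e_0,e_1,\dots$, repeating each infinitely often. On any finite subset of
$\Can$, the coloring $\chi$ agrees with a continuous function. Thus the sets
$$a_x=\{j\in\N:e_j(x)=\chi(x)\}\qquad(x\in\Can)$$
form a centered family. Extend it to an ultrafilter $U$. Regarding $U$ as a subset of $\Can$, put
$$X=X(U,\chi),\qquad X_i=X\cap(\Can\times\{i\}).$$

(1) For a nonempty proper subset $J$ of $I$, the set $X_J=\bigcup_{i\in J}X_i$ contains
$X(\emptyset,\chi)\cap(\Can\times J)$. By Lemma \ref{pieces}, it is saturated in $\Can\times J$.
Apply Theorem \ref{saturated}.

(2) For $k\le n$, the space $X^k$ is the union of the finitely many spaces $(X_J)^k$ with $|J|=n$.
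These satisfy $\Split(\BO,\BL)$ by (1), and this property is closed under countable unions
\cite[Theorem 6.6]{split}.

(3) Define a continuous function $f:X\to P(\N)$ by
$$f(x,i)=x\cup\{j\in\N:e_j(x)\neq i\}.$$
Let $(x,i)\in X$. If $x\in U$, then $f(x,i)\supseteq x$. Otherwise $i\ne\chi(x)$, and then
$f(x,i)\supseteq a_x$. In both cases $f(x,i)\in U$. On the other hand, for each $x\in U$, all points
$(x,0),\dots,(x,n)$ are in $X$, and
$$f(x,0)\cap\dots\cap f(x,n)=x.$$
Thus $f[X]$ is a subbase for $U$, and Lemma \ref{chars}(1) applies.
\end{proof}

\begin{cor}
No property between $\Split(\BO,\BO)$ and $\Split(\CO,\CO)$ is closed under unions of two sets.
Also, $\Split(\BO,\BL)$ does not imply $\Split(\CO,\CO)$.\qed
\end{cor}

A space has the \emph{Reznichenko property} if, whenever $p\in\overline{A}\sm A$, there is a sequence of pairwise disjoint
finite subsets of $A$ such that each neighborhood of $p$ meets all but finitely many of them.
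Let $C_p(X)$ be the space of continuous real functions on $X$, with the topology of pointwise convergence.
By Sakai's characterization \cite{Sakai}, $C_p(X)$ has the Reznichenko property if all open $\omega$-covers
of $X$ are groupable, and only if all clopen $\omega$-covers of $X$ are groupable.

\begin{cor}
There are sets of reals $X_0$ and $X_1$ such that $C_p(X_0)$ and $C_p(X_1)$ have the Reznichenko property,
but $C_p(X_0)\times C_p(X_1)$ does not.
\end{cor}
\begin{proof}
Take $n=1$ in Theorem \ref{unions}. Each open $\omega$-cover of $X_i$ contains a countable one
\cite{GN}, and is therefore groupable. The product is homeomorphic to $C_p(X)$, and $X$ has a clopen
$\omega$-cover which cannot be split into two $\omega$-covers.
\end{proof}

\section{Finite powers and products}

In the last section, the set $Z$ was chosen after the coloring. We now choose the coloring after $Z$.

\begin{thm}\label{main}
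Let $n\ge1$, and let $Z$ be a nonempty zero-dimensional set of reals. There is a zero-dimensional set of reals $X$ such that:
\begin{enumerate}
\item $X^{n+1}$ has a closed subspace which is a retract of $X^{n+1}$ and is homeomorphic to $Z$;
\item $X^n$ satisfies $\binom{\BT}{\BG}$; and
\item $X^n$ satisfies $\Split(\BO,\BO)$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $Z\sbst\Can$. By Lemma \ref{generic}, there is a coloring $\chi:\Can\to I$ which is generic
for $Z$. Put $X=X(Z,\chi)$.

(1) The map $d(x)=((x,0),\dots,(x,n))$ embeds $\Can$ as a closed subset of $E^{n+1}$, and $d(x)\in X^{n+1}$
exactly when $x\in Z$. Hence $d[Z]$ is closed in $X^{n+1}$. Every nonempty closed subset of a
zero-dimensional separable metrizable space is a retract of that space \cite[Theorem 7.3]{Kechris}.

(2) The space $X^n$ is the union of the finitely many spaces $(X\cap(\Can\times J))^n$ with $J\sbst I$ and $|J|=n$.
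These satisfy $\binom{\BT}{\BG}$ by Lemma \ref{pieces} and Theorem \ref{saturated}.
If a chain is a union of finitely many subfamilies, then one of them is coinitial in the chain, and a
pseudo-intersection of that subfamily is a pseudo-intersection of the chain. Now use the Borel version of Lemma \ref{chars}(4).

(3) Suppose, for a contradiction, that $f:X^n\to\roth$ is Borel and $f[X^n]$ is a subbase for an ultrafilter $U$.
Extend $f$ to a Borel function from $E^n$ to $P(\N)$. By \eqref{centered}, $X$ omits $\cK_f$. By genericity, there is
$T\sbst\Can$ with $|T|<\fc$ such that
\begin{equation}\label{stable}
f[X(Z,\psi)^n]\text{ is centered whenever $\psi$ agrees with $\chi$ on $T$.}
\end{equation}

No co-countable set $Y\supseteq X$ omits $\cK_f$. Otherwise, $f[Y^n]$ would be an analytic centered family
containing a subbase for $U$, contrary to Lemma \ref{analytic}(1). By Proposition \ref{dichotomy}, there are
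a finite set $F\sbst X$ and $\fc$ many pairwise disjoint finite sets $S\sbst E$ with $F\cup S\in\cK_f$.
If $R\sbst\Can$ and $|R|<\fc$, then fewer than $\fc$ of these sets meet $R\times I$.
So we can choose $S_0,S_1,\dots$ among them whose projections $\pi[S_k]$ are pairwise disjoint and
disjoint from $T\cup\pi[F]$.

Fix $k$. The finitely many sets $f(t)$, $t\in(F\cup S_k)^n$, have finite intersection. Hence there is
$$t_k\in(F\cup S_k)^n\quad\text{with}\quad f(t_k)\notin U.$$
The tuple $t_k$ has $n$ coordinates, whereas each fiber of $\pi$ has $n+1$ points. For each $x\in\pi[S_k]$
we can therefore choose $\psi_k(x)\in I$ with $(x,\psi_k(x))\notin\ran t_k$. Let $\psi_k$ agree with $\chi$ outside
$\pi[S_k]$, and put $Y_k=X(Z,\psi_k)$. Then
\begin{equation}\label{agree}
Y_k\sm(\pi[S_k]\times I)=X\sm(\pi[S_k]\times I).
\end{equation}
The coordinates of $t_k$ that lie in $F$ belong to $Y_k$ by \eqref{agree}. Those that lie in $S_k$ belong to $Y_k$
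by the choice of $\psi_k$. Thus $t_k\in (Y_k)^n$.

The coloring $\psi_k$ agrees with $\chi$ on $T$. By \eqref{stable}, the family $f[(Y_k)^n]$ extends to an ultrafilter $U_k$.
As $f(t_k)\in U_k\sm U$, we have $U_k\neq U$.

Now let $a\in U$. Since $f[X^n]$ is a subbase for $U$, there is a finite set $K\sbst X$ such that
$$\bigcap_{t\in K^n}f(t)\as a.$$
The finite set $\pi[K]$ meets only finitely many of the disjoint sets $\pi[S_k]$. For every other $k$ we have
$K\sbst Y_k$ by \eqref{agree}, and therefore $a\in U_k$. Thus each member of $U$ belongs to all but finitely
many $U_k$. This contradicts Lemma \ref{noconv}.
\end{proof}

The case $n=1$ applies to any topological property that follows from
$\Split(\BO,\BO)\cap\binom{\BT}{\BG}$ and is preserved by closed subspaces or by continuous images.
If such a property passes to squares, then every nonempty zero-dimensional set of reals has it.

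\begin{cor}\label{powers}
For each $n\ge1$ there is a set of reals $X$ such that $X,X^2,\dots,X^n$ satisfy $\Split(\BO,\BO)$ and
$\binom{\BT}{\BG}$, while $X^{n+1}$ satisfies neither $\Split(\CO,\CL)$ nor $\binom{\CT}{\CG}$.

In particular, none of $\Split(\Omega,\Omega)$, $\Split(\Omega,\Lambda)$ and $\binom{\Tau}{\Gamma}$ is closed under
squares. The same holds for their Borel and clopen versions.
\end{cor}
\begin{proof}
There is a chain with no pseudo-intersection: continue a strictly $\as$-decreasing transfinite sequence of
infinite sets for as long as possible. Let $Z$ be the topological sum of such a chain and an ultrafilter, and take $X$ from Theorem
\ref{main}. Both summands are continuous images of $Z$, and hence of $X^{n+1}$. The powers $X^k$, $k\le n$,
are continuous images of $X^n$. Apply Lemma \ref{chars}.
\end{proof}

\begin{cor}\label{ppoints}
The following are equivalent.
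\begin{enumerate}
\item There are no simple $P$-points.
\item $\Split(\Tau,\Tau)$ is closed under finite products.
\item $\Split(\Tau,\Tau)$ is closed under squares.
\end{enumerate}
The same holds for $\Split(\BT,\BT)$ and $\Split(\CT,\CT)$.
\end{cor}
\begin{proof}
If a $\tau$-cover $\{O_j:j\in\N\}$ of a space cannot be split into two $\tau$-covers, then the sets
$\{j:x\in O_j\}$ form a chain which is a base for an ultrafilter \cite[Lemma 3.6]{split}. Also, each open $\tau$-cover of a separable
metrizable space contains a countable one, by the proof of \cite[Proposition 1.2]{split}.
Thus, under (1), all separable metrizable spaces have the three properties in question. This gives (2), and (2) implies (3).

If (1) fails, apply Theorem \ref{main} with $n=1$ to a chain $Z$ which is a base for an ultrafilter.
Then $X$ satisfies $\Split(\BT,\BT)$. By Lemma \ref{chars}(3), $X^2$ does not satisfy $\Split(\CT,\CT)$.
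\end{proof}

Simple $P$-points exist under the Continuum Hypothesis, and there are none in Shelah's model without $P$-points
(see \cite[Section 4.4]{BJ}). So the assertions in Corollary \ref{ppoints} are independent of ZFC.
Corollaries \ref{powers} and \ref{ppoints} prove Conjecture 8.7 of \cite{split}.

We turn to $\Split(\Omega,\Tau)$, the third property in Problem 8.8 of that paper.

\begin{thm}\label{gamma}
For a zero-dimensional set of reals $X$, the following are equivalent.
\begin{enumerate}
\item $X$ satisfies $\binom{\Omega}{\Gamma}$.
\item All finite powers of $X$ satisfy $\Split(\Omega,\Tau)$.
\item $X^2$ satisfies $\binom{\CO}{\CT}$.
\end{enumerate}
\end{thm}
\begin{proof}
The property $\binom{\Omega}{\Gamma}$ passes to finite powers \cite{coc2} and implies $\Split(\Omega,\Tau)$.
Thus (1) implies (2), and clearly (2) implies (3).

Assume (3). As $X$ is zero-dimensional, it suffices to prove $\binom{\CO}{\CG}$ \cite{Rec}. Let $f:X\to\roth$ be
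continuous, with centered image. Fix $x_0\in X$, and define
$$g(x,y)=f(x_0)\sm(f(x)\mathbin{\triangle}f(y)).$$
The function $g$ is continuous. Its image is centered, because $g(x,y)$ contains $f(x_0)\cap f(x)\cap f(y)$.
By Lemma \ref{chars}(6), there is $a\sbst f(x_0)$ such that the sets $a\cap g(x,y)$ form a chain.
Put $b_x=a\sm f(x)$. Then $a\sm g(x,y)=b_x\mathbin{\triangle}b_y$, so these symmetric differences are pairwise
$\as$-comparable. As $b_{x_0}=\emptyset$, they include the sets $b_x$ themselves.

Suppose that $b_x$ is infinite and $b_x\as b_y$. The set $b_x\mathbin{\triangle}b_y$ has finite intersection with $b_x$
and is comparable with it, so it is finite. Thus any two infinite sets of the form $b_x$ differ by a finite set.
If all $b_x$ are finite, then $a$ is a pseudo-intersection of $f[X]$. If some $b_y$ is infinite, then the infinite set
$a\sm b_y=a\cap g(x_0,y)$ is a pseudo-intersection of $f[X]$.
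\end{proof}

A set of reals satisfying $\Split(\Omega,\Tau)$ contains no interval \cite[Corollary 4.2 and Proposition 7.1]{split},
and is thus zero-dimensional. It follows that $\Split(\Omega,\Tau)$ is closed under finite powers exactly when it equals
$\binom{\Omega}{\Gamma}$. This is the first question in \cite[Problem 5.9]{split}, which we do not address here.

Finally, consider the sets that are splittable in all finite powers. Tsaban proved that $X$ satisfies
$\Split(\Omega,\Omega)$ if all of its finite powers satisfy $\Split(\Omega,\Lambda)$, and likewise for clopen and
Borel covers \cite[Theorem 8.9]{split}. By Corollary \ref{powers} the converse fails, and by Theorem \ref{unions}
no finite number of powers suffices. We can, however, weaken the hypothesis so that it involves only clopen covers.

\begin{thm}\label{clopen}
Let $X$ be a zero-dimensional set of reals. If all finite powers of $X$ satisfy $\Split(\CO,\CL)$, then they all satisfy
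$\Split(\Omega,\Omega)$.
\end{thm}
\begin{proof}
The hypothesis passes to finite powers, so it suffices to treat $X$. Suppose that $\Split(\Omega,\Omega)$ fails.
Then there is an open $\omega$-cover $\{O_j:j\in\N\}$ of $X$ such that the sets $h(x)=\{j:x\in O_j\}$ form a subbase for an
ultrafilter $U$ \cite[Lemma 3.6]{split}. Write each $O_j$ as an increasing union of clopen sets $O_{j,l}$, $l\in\N$.
Let $r_x(j)$ be the least $l$ with $x\in O_{j,l}$, or $\infty$ if there is none. For $s\in X^k$, put
$r_s(j)=\max\{r_x(j):x\in\ran s\}$. For finite $l$, the condition $r_s(j)=l$ defines a clopen subset of $X^k$.

\begin{lem}\label{dominate}
For each $g\in\N^\N$, there are $k$ and $s\in X^k$ such that $r_s(m)>g(m)$ for all but finitely many $m$.
\end{lem}
\begin{proof}
The function $h_g(x)=\{m:r_x(m)\le g(m)\}$ is continuous, and $h_g(x)\sbst h(x)$. If $h_g[X]$ were a subset of $U$, it would
be a subbase for $U$. This is impossible, since $X$ satisfies $\Split(\CO,\CO)$ by the clopen version of Tsaban's theorem.
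So $h_g(y)\notin U$ for some $y\in X$. Hence there is a finite set $F\sbst X$ such that $h_g(y)\cap\bigcap_{x\in F}h(x)$ is finite.
Let $s$ enumerate $F\cup\{y\}$.
\end{proof}

For $k\ge1$ and $N\in\N$, let $P_{k,N}$ consist of the pairs $(z,s)\in X\times X^k$ for which there are no $j$ and
$m\ge\max\{j,N\}$ with
$$r_s(m)<r_z(j)<\infty.$$
The displayed condition is open, so $P_{k,N}$ is closed. Each $z\in X$ is the first coordinate of a point in some $P_{k,N}$.
To see this, apply Lemma \ref{dominate} to a function $g$ such that $g(m)$ bounds the finite values among $r_z(0),\dots,r_z(m)$.

The map $(z,s)\mapsto h(z)$ is continuous on $P_{k,N}$. Indeed, the condition $j\in h(z)$ is open. Suppose that
$(z,s)\in P_{k,N}$ and $j\notin h(z)$. As $h[X]$ is centered, there is $m\ge\max\{j,N\}$ for which $l=r_s(m)$ is finite.
The conditions $r_{s'}(m)=l$ and $r_{z'}(j)>l$ define a neighborhood of $(z,s)$. Each point $(z',s')$ of $P_{k,N}$ in this
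neighborhood satisfies $r_{z'}(j)=\infty$, that is, $j\notin h(z')$.

Thus $h[X]$ is a countable union of continuous images of closed subsets of finite powers of $X$. The same is then true of the
family $B$ of finite intersections of members of $h[X]$. Nonempty closed subsets of these powers are retracts, so $B$ is a countable
union of sets satisfying $\Split(\CO,\CL)$. By \cite[Theorem 6.6]{split}, $B$ satisfies $\Split(\CO,\CL)$.
But $B$ is a base for $U$, contrary to Lemma \ref{chars}(2).
\end{proof}

\section{Summary of open problems}

Our method does not apply to $\Split(\Lambda,\Lambda)$. A saturated subset of $\Can$ has a member in every uncountable Borel set,
in particular in the family of infinite subsets of any given infinite set. It follows that it does not satisfy
$\Split(\BL,\BL)$.

\begin{prob}
Is it consistent that $\Split(\Lambda,\Lambda)$ is closed under finite products?
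\end{prob}

By Theorem \ref{unions}, $\Split(\Omega,\Omega)$ is never additive. In contrast, $\Split(\Omega,\Lambda)$ is always
countably additive.

\begin{prob}
Is there, in ZFC, a family of $\aleph_1$ sets of reals satisfying $\Split(\Omega,\Lambda)$ whose union does not?
\end{prob}

We also do not know whether the powers in Theorem \ref{clopen} are needed for passing from clopen covers to open ones.

\begin{prob}
Does $\Split(\CO,\CO)$ imply $\Split(\Omega,\Omega)$ for zero-dimensional sets of reals?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{GN} J. Gerlits and Zs. Nagy, \emph{Some properties of $C(X)$, I}, Topology Appl. \textbf{14} (1982), 151--161.

\bibitem{coc2} W. Just, A. W. Miller, M. Scheepers, and P. J. Szeptycki, \emph{The combinatorics of open covers II},
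Topology Appl. \textbf{73} (1996), 241--266.

\bibitem{JT} W. Just and A. Tanner, \emph{Splitting $\omega$-covers}, Comment. Math. Univ. Carolin. \textbf{38} (1997), 375--378.

\bibitem{Kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{coc7} Lj. D. R. Ko\v{c}inac and M. Scheepers, \emph{Combinatorics of open covers (VII): Groupability},
Fund. Math. \textbf{179} (2003), 131--155.

\bibitem{Michael} E. Michael, \emph{Paracompactness and the Lindel\"of property in finite and countable Cartesian products},
Compositio Math. \textbf{23} (1971), 199--214.

\bibitem{Prz1} T. C. Przymusi\'nski, \emph{On the notion of $n$-cardinality}, Proc. Amer. Math. Soc. \textbf{69} (1978), 333--338.

\bibitem{Prz2} T. C. Przymusi\'nski, \emph{Normality and paracompactness in finite and countable Cartesian products},
Fund. Math. \textbf{105} (1980), 87--104.

\bibitem{Rec} I. Rec\l{}aw, \emph{Every Lusin set is undetermined in the point-open game}, Fund. Math. \textbf{144} (1994), 43--54.

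\bibitem{Sakai} M. Sakai, \emph{The Pytkeev property and the Reznichenko property in function spaces},
Note Mat. \textbf{22} (2003), 43--52.

\bibitem{coc1} M. Scheepers, \emph{Combinatorics of open covers I: Ramsey theory}, Topology Appl. \textbf{69} (1996), 31--62.

\bibitem{Tal} M. Talagrand, \emph{Compacts de fonctions mesurables et filtres non mesurables}, Studia Math. \textbf{67} (1980), 13--43.

\bibitem{tau} B. Tsaban, \emph{A topological interpretation of $\mathfrak{t}$}, Real Anal. Exchange \textbf{25} (1999/2000), 391--404.

\bibitem{tautau} B. Tsaban, \emph{Selection principles and the minimal tower problem}, Note Mat. \textbf{22} (2003), 53--81.

\bibitem{milestone} B. Tsaban, \emph{Selection principles in mathematics: A milestone of open problems},
Note Mat. \textbf{22} (2003), 179--208; arXiv:math/0312182.

\bibitem{split} B. Tsaban, \emph{The combinatorics of splittability}, Ann. Pure Appl. Logic \textbf{129} (2004), 107--130.
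Numbering as in arXiv:math/0212312.

\bibitem{add} B. Tsaban, \emph{Additivity numbers of covering properties}, in: Selection Principles and Covering Properties in
Topology, Quaderni di Matematica \textbf{18}, 2006; arXiv:math/0604451.

\bibitem{Zd} L. Zdomskyy, \emph{A semifilter approach to selection principles}, Comment. Math. Univ. Carolin. \textbf{46} (2005), 525--539.

\end{thebibliography}

\end{document}
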